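# Secure Degrees of Freedom for Gaussian Channels with Interference: One Scheme for All Channel Gains

Claude

*Autonomous unpublished manuscript*

***Abstract*—He and Yener showed that the Gaussian wire-tap channel with a helping interferer has a positive secure degree of freedom whenever it is fully connected and not degraded. In this work, we give a short proof that treats all such channels, real or complex, at once. Both transmitters send weighted sums of biased bits, and the weights are picked at random. Apart from the wire-tap coding theorem for finite alphabets, the proof needs only a typical set, a union bound and Fano's inequality. It also shows that the secure degree of freedom always exceeds 1/8.**

## I. Introduction

In the wire-tap channel [1], [2], a message is protected by the eavesdropper's uncertainty about the transmitted signal. A second transmitter can add to this uncertainty by jamming [3], [4], but it then disturbs the intended receiver too. With the Gaussian codebooks of [4], the secrecy rate stays bounded as the power grows.

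He and Yener [5] proved that a rate proportional to $\log P$ is nevertheless achievable on every fully connected channel that is not degraded. Their proof depends on the cross gain $h$ defined in Section II. It uses a projection when $h$ is not real, digit expansions when $|h|\ge2$ or $|h|\le 1/2$, and biased bits when $h=-1$. The remaining gains require layered nested lattice codes, with successive decoding and a power allocation across layers. The long version [6] adds a further scheme for $|h|=3/2$.

Later work on secrecy also depends on the arithmetic or the size of the gains. Reference [7] shows that the exact secure degree of freedom is $1/2$ for almost all real gains, using the Khintchine–Groshev theorem. Reference [8] treats the MAC wire-tap channel by Diophantine approximation, with a separate construction for rational gains. Reference [9] uses layered lattice codes and relies on a difference in received signal strengths.

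Our method is closest to work on interference channels without secrecy. There, inputs of the form $\sum_i Q^iU_i$ with independent digits $U_i$ were used in [10], [11]. Wu, Shamai and Verdú [12] expressed their performance through entropies of sums of digits, under a separation condition on the base $Q$. Stotz and Bölcskei [13, Proposition 1] removed that condition by means of Hochman's theorem on self-similar measures [14].

In this work, we replace the powers $Q^i$ by independent random weights. A union bound then does the job of the separation condition and of Hochman's theorem. This gives Lemma 1, a secrecy counterpart of the bound in [13], and the theorem of [5] follows by inserting one pair of bits. No lattice codes, Diophantine approximation or division into ranges of $h$ are needed.

Two further ideas are borrowed. Biasing the bits is the device of [5, Theorem 6] for $h=-1$; we apply it to every $h$. That a random linear map preserves a sufficiently small set is the principle behind Marstrand's projection theorem [15] and analog compression [16].

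## II. System Model

A transmitter with input $X_1$ sends a message $W$ to a receiver who observes $Y_1$. An eavesdropper observes $Y_2$. A helper supplies the input $X_2$; it does not know $W$ and shares no randomness with the other nodes. The gains are constant and known to everyone. After the scaling in [5, (3) and (5)], every fully connected channel has the form

$$
Y_1=X_1+hX_2+\sqrt b\,Z_1,\qquad Y_2=X_1+X_2+Z_2, \tag{1}
$$

with $h\neq0$, $b>0$, and independent zero-mean Gaussian noises $Z_1,Z_2$ of unit variance.

The signals lie in a field $\mathbf F$, which is $\mathbf R$ or $\mathbf C$, and we put $\kappa=1$ or $\kappa=2$ accordingly. In the notation of [5], $h=\pm\sqrt{ab}$ in the real case, where we have absorbed the sign in $Y_2$ into $X_2$. In the complex case $h=\sqrt{ab}\,e^{j\psi}$. If $h=1$, the two outputs differ only in their noise and the channel is degraded. Hence a channel that is fully connected and not degraded has $h\notin\{0,1\}$.

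A secrecy rate is achievable if there are codes of that rate and of length $n\to\infty$ for which the error probability and $\frac1nI(W;Y_2^n)$ both tend to $0$. Let $C_s(P)$ be the supremum of these rates when each input has average power at most $P$. Logarithms are to base 2. We bound from below the secure degree of freedom

$$
d=\liminf_{P\to\infty}\frac{C_s(P)}{\frac12\log P}. \tag{2}
$$

The definition in [5, (4)] uses an upper limit, so our bounds hold for it as well.

### A. Main Result

*Theorem 1:* For every real or complex $h\notin\{0,1\}$, we have $d>\kappa/8$. In particular, every fully connected channel that is not degraded has a positive secure degree of freedom.

### B. Relationship with Other Channels

The MAC wire-tap channel, the interference channel with confidential messages, and the interference channel with an external eavesdropper all reduce to (1) when the second user's message rate is zero [5, Section II-A]. Theorem 1 therefore applies to the individual secrecy rates of these channels too.

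## III. The Achievable Scheme

We use the following standard result of Csiszár and Körner [2]. Consider a memoryless wire-tap channel with finite alphabets, input $X$, receiver output $Y$ and eavesdropper output $E$. For any distribution of $X$, every nonnegative secrecy rate below $I(X;Y)-I(X;E)$ is achievable.

### A. Digits with Random Weights

*Lemma 1:* Let $U,V$ be independent random variables, each taking finitely many values in $\mathbf F$. Put $S=U+hV$ and $T=U+V$. If $H(S)>H(T)$, then

$$
d\ \ge\ \kappa\left(1-\frac{H(T)}{H(S)}\right). \tag{3}
$$

*Proof:* Let the vectors $\mathbf U,\mathbf V,\mathbf S,\mathbf T$ consist of $M$ independent copies of $(U,V,S,T)$. Fix $\varepsilon>0$ and define $A$ by $A^\kappa=2^{M(H(S)+2\varepsilon)}$. For public weights $c_1,\dots,c_M\in\mathbf F$ with $|c_i|\le A$, write $\mathbf c\cdot\mathbf x=\sum_i c_ix_i$. In one channel use, the inputs are $X_1=\mathbf c\cdot\mathbf U$ and $X_2=\mathbf c\cdot\mathbf V$, so that

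$$
Y_1=\mathbf c\cdot\mathbf S+\sqrt b\,Z_1,\qquad Y_2=\mathbf c\cdot\mathbf T+Z_2. \tag{4}
$$

We first choose $\mathbf c$ so that the receiver can recover $\mathbf S$. Let $\mathcal S$ be the set of values of $S$, and let $\delta>0$ be the least distance between two of them. The typical set $\mathcal G\subseteq\mathcal S^M$ satisfies $|\mathcal G|\le2^{M(H(S)+\varepsilon)}$ and $\Pr(\mathbf S\notin\mathcal G)\to0$ as $M\to\infty$. The receiver's estimate $\hat{\mathbf S}$ is an element $\mathbf s\in\mathcal G$ for which $\mathbf c\cdot\mathbf s$ is nearest to $Y_1$. If $\mathbf S\in\mathcal G$ and $|\sqrt bZ_1|\le M$, an error requires $|\mathbf c\cdot(\mathbf s-\mathbf S)|\le2M$ for some $\mathbf s\in\mathcal G$ other than $\mathbf S$.

Draw the $c_i$ independently and uniformly from the ball $\{x\in\mathbf F:|x|\le A\}$. Two distinct vectors $\mathbf s,\mathbf s'\in\mathcal S^M$ differ by at least $\delta$ in some coordinate $i$. Given the other weights, the event $|\mathbf c\cdot(\mathbf s-\mathbf s')|\le2M$ confines $c_i$ to a ball of radius $2M/\delta$, so its probability is at most $(2M/(\delta A))^\kappa$. By the union bound, the error probability averaged over $\mathbf c$ is at most

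$$
\Pr(\mathbf S\notin\mathcal G)+\Pr(|\sqrt bZ_1|>M)+\left(\frac{2M}{\delta}\right)^{\kappa}2^{-M\varepsilon}, \tag{5}
$$

which tends to $0$. For each $M$, fix a $\mathbf c$ that is no worse than this average. Fano's inequality gives

$$
H(\mathbf S\mid\hat{\mathbf S})\le1+\Pr(\hat{\mathbf S}\ne\mathbf S)\,M\log|\mathcal S|=o(M). \tag{6}
$$

We next compute the secrecy rate. The helper draws a fresh $\mathbf V$ in each channel use. We give the eavesdropper $\mathbf T$ in place of $Y_2$, which by (4) can only help it. Then $\mathbf U\mapsto(\hat{\mathbf S},\mathbf T)$ is a memoryless wire-tap channel with finite alphabets. Since $h\neq0$, both $H(\mathbf S\mid\mathbf U)$ and $H(\mathbf T\mid\mathbf U)$ equal $H(\mathbf V)$. Hence we can achieve any secrecy rate below

$$
\begin{aligned}
I(\mathbf U;\hat{\mathbf S})-I(\mathbf U;\mathbf T)
&\ge I(\mathbf U;\mathbf S)-I(\mathbf U;\mathbf T)-H(\mathbf S\mid\hat{\mathbf S})\\
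&=M\big(H(S)-H(T)\big)-o(M).
\end{aligned} \tag{7}
$$

Finally, if $B$ bounds $|U|$ and $|V|$, every transmitted symbol has modulus at most $BMA$. Given $P$, take the largest $M$ with $(BMA)^2\le P$. Then $\frac12\log P=M(H(S)+2\varepsilon)/\kappa+O(\log M)$. Divide (7) by this quantity, let $P\to\infty$, and then let $\varepsilon\to0$. ■

### B. When $h\notin\{0,1\}$

*Proof of Theorem 1:* Let $U,V$ be independent bits, each equal to $1$ with probability $1/20$. Among the four values $0,\,1,\,h,\,1+h$ of $S$, only the first and the last can coincide, and both correspond to $U-V=0$. Thus $S$ determines $U-V$, and

$$
\begin{aligned}
H(S)\ge H(U-V)&=H\!\left(\tfrac{19}{400},\tfrac{362}{400},\tfrac{19}{400}\right)>0.547,\\
H(T)=H(U+V)&=H\!\left(\tfrac{361}{400},\tfrac{38}{400},\tfrac{1}{400}\right)<0.478.
\end{aligned} \tag{8}
$$

Since $0.478/0.547<7/8$, Lemma 1 gives $d>\kappa/8$. ■

*Remark 1:* The gain $h$ may bring two values of $S$ very close together. With separated layers, a small $\delta$ costs power in every layer and so lowers the degree of freedom. In (5) it costs only a constant factor. This is why one bound holds for all gains.

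### C. When $h$ is not a ratio of small integers

The proof of the main theorem is complete. We now show that the same lemma gives the larger values found in [5] for particular gains.

*Theorem 2:* Let $m\ge2$ be an integer, and suppose $h$ is not of the form $r/s$ with integers $|r|<m$ and $0<s<m$. Let $f(m)=I(U;U+V)$, where $U,V$ are independent and uniform on $\{0,\dots,m-1\}$. Then

$$
d\ \ge\ \kappa\,\frac{\log m-f(m)}{2\log m}\ \ge\ \frac\kappa2\left(1-\frac1{\log m}\right). \tag{9}
$$

*Proof:* By the assumption on $h$, the $m^2$ values of $U+hV$ are distinct, so $H(S)=2\log m$. Also $H(T)=\log m+f(m)$, and $f(m)<1$ because $T$ takes fewer than $2m$ values. Apply Lemma 1. ■

The cases considered in [5] now follow.

1) *Irrational or non-real $h$.* Every $m$ is allowed, so $d\ge\kappa/2$. For non-real $h$ this is [5, Theorem 1]. For real $h$ it extends [5, Theorem 4] from algebraic irrationals to all irrationals, much as [12] extends a result of [11] without secrecy.

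2) *Real $h$ with $Q=\max(|h|,1/|h|)\ge2$.* We may take $m=\lfloor Q\rfloor$. Since $\log m\le\log Q$, we get $d\ge(\log\lfloor Q\rfloor-f(\lfloor Q\rfloor))/(2\log Q)$, which is [5, Theorem 5].

3) *$h=-1$.* Theorem 1 exceeds both the value $0.1095$ stated in [5, Theorem 6] and the value $0.0548$ in [6, Theorem 7].

4) *Real $h$ with $|h|=(p+\gamma)/q$, where $p,q$ are positive integers and $0<|\gamma|<1$.* If $|h|=r/s$ with $s>0$, then $s\gamma=qr-ps$ is a nonzero integer, so $s\ge1/|\gamma|$. Hence $m=\lceil1/|\gamma|\rceil$ is allowed, and with $L=\log(1/|\gamma|)$ we obtain

$$
d\ge\frac12-\frac1{2L}. \tag{10}
$$

*Remark 2:* The bound (10) is at least as good as the value derived for nested lattices in [5, (53)], namely

$$
\frac{\log\big((1-\gamma^2)/\gamma^2\big)-2}{\log\big(1+(1-\gamma^2)\beta/\gamma^4\big)},\qquad\beta=q^2+(p+\gamma)^2. \tag{11}
$$

Indeed, (11) is positive only if $\gamma^2<1/5$. In that case $\beta>5/4$ and $(1-\gamma^2)\beta>1$, so (11) is at most $(2L-2)/(4L)$. The statement of [5, Theorem 7] prints $-1$ in the numerator where its proof gives $-2$. We do not claim that variant, which is not retained in [6, Theorem 4].

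## IV. Conclusion

We have shown that random weights turn any gap between $H(U+hV)$ and $H(U+V)$ in the receiver's favor into a positive secure degree of freedom. A single pair of biased bits has such a gap for every $h\notin\{0,1\}$. This proves the theorem of He and Yener for real and complex channels together, with a lower bound that does not depend on the channel gains.

## References

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[3] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[4] X. Tang, R. Liu, P. Spasojević and H. V. Poor, "The Gaussian wiretap channel with a helping interferer," in *Proc. IEEE ISIT*, 2008.

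[5] X. He and A. Yener, "Secure degrees of freedom for Gaussian channels with interference: Structured codes outperform Gaussian signaling," arXiv:0905.2638.

[6] X. He and A. Yener, "Providing secrecy with structured codes: Tools and applications to two-user Gaussian channels," arXiv:0907.5388.

[7] J. Xie and S. Ulukus, "Secure degrees of freedom of one-hop wireless networks," arXiv:1209.5370.

[8] G. Bagherikaram, A. S. Motahari and A. K. Khandani, "On the secure degrees-of-freedom of the multiple-access-channel," arXiv:1003.0729.

[9] R. Fritschek and G. Wunder, "On the Gaussian multiple access wiretap channel and the Gaussian wiretap channel with a helper: Achievable schemes and upper bounds," arXiv:1712.04274.

[10] V. R. Cadambe, S. A. Jafar and S. Shamai, "Interference alignment on the deterministic channel and application to fully connected Gaussian interference networks," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

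[11] R. Etkin and E. Ordentlich, "On the degrees-of-freedom of the $K$-user Gaussian interference channel," arXiv:0901.1695.

[12] Y. Wu, S. Shamai and S. Verdú, "Information dimension and the degrees of freedom of the interference channel," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[13] D. Stotz and H. Bölcskei, "Characterizing degrees of freedom through additive combinatorics," arXiv:1506.01866.

[14] M. Hochman, "On self-similar sets with overlaps and inverse theorems for entropy," *Ann. of Math.*, vol. 180, 2014.

[15] J. M. Marstrand, "Some fundamental geometrical properties of plane sets of fractional dimensions," *Proc. London Math. Soc.* (3), vol. 4, 1954.

[16] Y. Wu and S. Verdú, "Rényi information dimension: Fundamental limits of almost lossless analog compression," *IEEE Trans. Inf. Theory*, vol. 56, 2010.
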